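# On the rigidity of the Brauer class of an Enriques surface

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The Brauer group of a complex Enriques surface $S$ has a single nonzero element $b_S$. In [B1] Beauville pulls it back to the K3 cover, and finds that its vanishing there depends on the moduli of $S$, although $b_S$ is defined by topology alone. How much of the surface does this class remember? To make the question precise, fix a smooth projective variety $V$. For which $S$ is there a correspondence from $V$ to $S$ which pulls $b_S$ back to a nonzero class?

All Enriques surfaces have the same Hodge structure, so one might expect no restriction. We will prove that *if $V$ is defined over an algebraically closed subfield $k$ of $\mathbb C$, then every such $S$ is defined over $k$* (Theorem 5.1). Thus only countably many points of the 10-dimensional moduli space qualify. This follows from a result which applies to all surfaces with finite fundamental group (Theorem 4.3): in a family whose Brauer groups embed in $\operatorname{Br}(V)$ through a correspondence, the Hodge structure of the maximal abelian cover is constant. There are three consequences.

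- The integral Chow motive of an Enriques surface determines the surface up to countably many choices, and so does its class in the localized Grothendieck ring of varieties (Corollaries 5.2 and 5.3). The torsion part of this motive was found by Gorchinskiy and Orlov [G-O] and studied in [Vi] and [S-Y]. Huryn and Newman [H-N] ask when two of these torsion motives are isomorphic, and give examples of both behaviours in a 2-dimensional family. Their examples show that "countably many" cannot be replaced by "finitely many".
- For every $V$ with $\operatorname{Br}(V)[2]\ne0$, the integral Hodge conjecture fails on $V\times S$ for all but countably many $S$ (Corollary 5.4). Earlier counterexamples on products with an Enriques surface are in [B-O], [D] and [H-N].
- Every stable birational class contains at most countably many Artin–Mumford threefolds (Theorem 6.4). Degeneration arguments as in [Sh] separate two very general members of a family. Voisin [Vo] has recently obtained uniqueness or finiteness for the very general member of several families of smooth Fano threefolds, all with nonzero intermediate Jacobian. Here the intermediate Jacobian is zero, and the result holds for every member of the family.

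The first two statements hold also for the classical Godeaux surfaces, with 2 replaced by 5. The method does not decide whether a very general Enriques surface is the only one with its motive, and it says nothing about surfaces defined over $\overline{\mathbb Q}$.

> The use of Riemann–Roch for an étale cover in §4 is the idea of Pappas' proof [Pa] of the theorem of Borcherds [Bo] that the moduli space of Enriques surfaces is quasi-affine. The geometric link between Enriques surfaces and Artin–Mumford threefolds used in §6 comes from [B2].

## 2. Brauer groups and correspondences

**(2.1)** Varieties are complex, smooth, projective and connected, unless stated otherwise. The letter $k$ denotes an algebraically closed subfield of $\mathbb C$. A variety is *defined over* $k$ if it is isomorphic to the base change of a $k$-variety. A surface $S$ is *regular* if $H^1(S,\mathbb Q)=0$.

For a variety $V$ we put $\operatorname{Br}(V)=H^2_{\text{ét}}(V,\mathbb G_m)$, and
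$$T(V)=\{\tau\in H_2(V,\mathbb Z)\mid \tau\cdot D=0\ \text{ for every divisor }D\}.$$
This group contains the torsion subgroup of $H_2(V,\mathbb Z)$. The following is a variant of the description in [B1], §2.

**Lemma 2.2.** *There is a canonical isomorphism $\operatorname{Br}(V)\cong\operatorname{Hom}(T(V),\mathbb Q/\mathbb Z)$.*

*Proof*: By the Kummer sequence, $\operatorname{Br}(V)$ is the quotient of
$$H^2(V,\mathbb Q/\mathbb Z)=\operatorname{Hom}(H_2(V,\mathbb Z),\mathbb Q/\mathbb Z)$$
by the classes of $\mathbb Q$-divisors. The group $H_2(V,\mathbb Z)/T(V)$ is free, and its $\mathbb Q$-valued linear forms are exactly the classes of $\mathbb Q$-divisors. So the homomorphisms to $\mathbb Q/\mathbb Z$ defined by $\mathbb Q$-divisors are those which vanish on $T(V)$. Since $\mathbb Q/\mathbb Z$ is injective, the Lemma follows. ∎

**(2.3)** A *correspondence from $V$ to $W$* is a cycle $\Gamma$ on $V\times W$, with integer coefficients, of dimension $\dim V$. It induces maps $\Gamma_*:H_i(V,\mathbb Z)\to H_i(W,\mathbb Z)$, and adjoint maps $\Gamma^*$ in cohomology with any coefficients. Since $\Gamma^*$ preserves divisor classes, $\Gamma_*$ sends $T(V)$ into $T(W)$. The transpose of this map is a homomorphism $\Gamma^*:\operatorname{Br}(W)\to\operatorname{Br}(V)$, and we have
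$$\Gamma^*\text{ is injective on }\operatorname{Br}(W)\iff \Gamma_*T(V)=T(W).\tag{2.a}$$
This construction is compatible with composition. For the graph of a morphism it gives the usual pull-back. The same is true for a rational map, by resolution of indeterminacy and the birational invariance of the Brauer group.

**(2.4)** Let $S$ be a surface with $p_g=q=0$. Then $T(S)$ is the torsion subgroup of $H_2(S,\mathbb Z)$, and the Bockstein map gives an isomorphism
$$\operatorname{Br}(S)\cong H^3(S,\mathbb Z)\cong H_1(S,\mathbb Z).$$
The Bockstein map commutes with correspondences. Hence a correspondence from $V$ to $S$ which is injective on $H^3(S,\mathbb Z)$ is injective on $\operatorname{Br}(S)$.

## 3. Topology of the total space

**(3.1)** Let $f:\mathcal S\to B$ be a surjective morphism with connected fibres from a threefold to a curve. Let $S$ be a smooth fibre, which we assume to be regular. Let $V$ be a variety and $\Gamma$ a class in $CH^2(V\times\mathcal S)$. Its restriction $\Gamma_S$ to $V\times S$ is a correspondence from $V$ to $S$. We identify $H_2(S,\mathbb Z)$ with $H^2(S,\mathbb Z)$.

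**Lemma 3.2.** *A class $c\in H^2(\mathcal S,\mathbb Q)$ which vanishes on $S$ and has degree $0$ on every algebraic curve of $\mathcal S$ is zero.*

*Proof*: The kernel $N$ of the restriction $H^2(\mathcal S,\mathbb Q)\to H^2(S,\mathbb Q)$ is a Hodge substructure. Let $\omega$ be a holomorphic 2-form whose class lies in $N_{\mathbb C}$. This class vanishes on every smooth fibre of $f$, so $\omega$ restricts to zero on these fibres. Over the open subset of $B$ where $f$ is smooth, $\omega$ is therefore a section of $f^*\Omega^1_B\otimes\Omega^1_{\mathcal S/B}$. The smooth fibres have no nonzero holomorphic 1-form, so $\omega=0$.

Thus $N$ is of type $(1,1)$, and $c$ is the class of a $\mathbb Q$-divisor by the Lefschetz theorem. This divisor is numerically trivial, so its rational cohomology class is zero. ∎

**Proposition 3.3.** *Assume that $\Gamma_S^*:\operatorname{Br}(S)\to\operatorname{Br}(V)$ is injective. Then:*

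*(i) The map $H_1(S,\mathbb Z)\to H_1(\mathcal S,\mathbb Z)$ is injective.*

*(ii) Every holomorphic $2$-form on $S$ extends to $\mathcal S$.*

*Proof*: Let $p$ and $p'$ be the projections of $V\times\mathcal S$ onto $V$ and $\mathcal S$. For $\tau\in T(V)$, viewed as a cohomology class by Poincaré duality, put
$$\gamma(\tau)=p'_*\bigl([\Gamma]\cdot p^*\tau\bigr)\in H^2(\mathcal S,\mathbb Z).$$
The restriction of $\gamma(\tau)$ to $S$ is $\Gamma_{S*}\tau$. If $C$ is an algebraic curve in $\mathcal S$, then $D=p_*(\Gamma\cdot p'^*C)$ is a divisor class on $V$, and the projection formula gives
$$\gamma(\tau)\cdot C=\tau\cdot D=0.$$
By (2.a) we conclude that *every element of $T(S)$ is the restriction of a class in $H^2(\mathcal S,\mathbb Z)$ which has degree $0$ on all algebraic curves.*

Apply this to a torsion element of $H^2(S,\mathbb Z)$. By Lemma 3.2 the class we obtain on $\mathcal S$ is torsion. So $\operatorname{Tors}H^2(\mathcal S,\mathbb Z)\to\operatorname{Tors}H^2(S,\mathbb Z)$ is surjective. The first of these groups is a quotient of $H^1(\mathcal S,\mathbb Q/\mathbb Z)$, and the second is equal to $H^1(S,\mathbb Q/\mathbb Z)$ because $S$ is regular. Hence $H^1(\mathcal S,\mathbb Q/\mathbb Z)\to H^1(S,\mathbb Q/\mathbb Z)$ is surjective, which is (i).

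The image of $H^2(\mathcal S,\mathbb C)$ in $H^2(S,\mathbb C)$ contains $T(S)\otimes\mathbb C$, hence $H^{2,0}(S)$. Restriction is a morphism of Hodge structures, so (ii) follows. ∎

## 4. The periods of the abelian cover

**(4.1)** We say that $f:\mathcal S\to B$ as in (3.1) is *semi-stable* if each fibre is a reduced divisor with smooth components crossing normally. In that case we put $\lambda(f)=\deg f_*\omega_{\mathcal S/B}$. We will use two classical facts.

a) The sheaves $R^if_*\mathcal O_{\mathcal S}$ are locally free [St]. Since the smooth fibres are regular, we have $R^1f_*\mathcal O_{\mathcal S}=0$, while $R^2f_*\mathcal O_{\mathcal S}$ is the dual of $f_*\omega_{\mathcal S/B}$. Riemann–Roch on $B$ gives
$$\lambda(f)=\chi(\mathcal O_B)\,\chi(\mathcal O_S)-\chi(\mathcal O_{\mathcal S}).\tag{4.a}$$

b) The local monodromies of $f$ are unipotent, and $f_*\omega_{\mathcal S/B}$ is the canonical extension of the Hodge bundle $H^{2,0}$ [St]. Its degree is the integral of the curvature of the Hodge metric. Consequently $\lambda(f)\ge0$, with equality if and only if $H^{2,0}$ is flat for the Gauss–Manin connection, that is, if and only if the period map of $f$ is locally constant (see [Pe]).

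For a regular surface $S$, the *maximal abelian cover* $X\to S$ is the connected étale cover with Galois group $H_1(S,\mathbb Z)$. If $\pi_1(S)$ is finite, $X$ is again regular.

**Proposition 4.2.** *In the situation of (3.1), assume that $f$ is semi-stable, that $\Gamma_S^*$ is injective on $\operatorname{Br}(S)$, and that the maximal abelian cover $X$ of $S$ is regular. Then $X\to S$ extends to a finite étale cover $\mathcal X\to\mathcal S$, and the period map of the family $g:\mathcal X\to B$ is locally constant.*

*Proof*: Since the fibres of $f$ are reduced, the sequence
$$H_1(S,\mathbb Z)\longrightarrow H_1(\mathcal S,\mathbb Z)\longrightarrow H_1(B,\mathbb Z)\to0$$
is exact ([N], Lemma 1.5). The first map is injective by Proposition 3.3 (i), and $H_1(B,\mathbb Z)$ is free. So there is a retraction $H_1(\mathcal S,\mathbb Z)\to H_1(S,\mathbb Z)$. It defines an étale cover $\mathcal X\to\mathcal S$ whose restriction to $S$ is $X$. Let $d$ be its degree.

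The family $g$ has connected fibres, and it is semi-stable because $\mathcal X\to\mathcal S$ is étale. By the Hirzebruch–Riemann–Roch theorem we have $\chi(\mathcal O_{\mathcal X})=d\,\chi(\mathcal O_{\mathcal S})$ and $\chi(\mathcal O_X)=d\,\chi(\mathcal O_S)$. Since $X$ is regular, (4.a) applies to both $f$ and $g$, and gives
$$\lambda(g)=d\,\lambda(f).$$
By Proposition 3.3 (ii), the Hodge bundle of $f$ is spanned, near the point $f(S)$, by the restrictions of global 2-forms. These are flat sections, so the period map of $f$ is locally constant and $\lambda(f)=0$. Therefore $\lambda(g)=0$, and we conclude by (4.1) b). ∎

**Theorem 4.3.** *Let $\mathcal S\to U$ be a smooth projective family of surfaces over a smooth quasi-projective variety, let $u\in U$, and let $S$ be the fibre at $u$. Assume that $S$ and its maximal abelian cover $X$ are regular. Let $V$ be a variety, and $\Gamma\in CH^2(V\times\mathcal S)$ a class such that $\Gamma_S^*:\operatorname{Br}(S)\to\operatorname{Br}(V)$ is injective.*

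*For $t$ near $u$, let $X_t$ be the maximal abelian cover of the fibre $S_t$, and identify $H^2(X_t,\mathbb Z)$ with $H^2(X,\mathbb Z)$ by parallel transport. Then the Hodge structure on $H^2(X_t,\mathbb Z)$ is independent of $t$.*

*Proof*: Choose étale coordinates on $U$ centred at $u$. A small ball around $u$ is covered by discs through $u$ which lie on smooth algebraic curves, namely the preimages of the lines through the origin. So we may assume that $U$ is a curve.

By the semi-stable reduction theorem [KKMS], after a finite base change the family extends to a semi-stable family over a projective curve. We pull back $\Gamma$ and extend it by taking the closure of a representing cycle. At a point above $u$, neither the fibre $S$ nor the class $\Gamma_S$ has changed. The Theorem now follows from Proposition 4.2. ∎

Recall that a surface $X$ satisfies the *infinitesimal Torelli theorem* if the map
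$$H^1(X,T_X)\longrightarrow\operatorname{Hom}\bigl(H^{2,0}(X),H^{1,1}(X)\bigr)$$
is injective; here $T_X$ is the tangent bundle.

**Corollary 4.4.** *Let $S$ be a regular surface whose maximal abelian cover $X$ is regular and satisfies the infinitesimal Torelli theorem. Let $V$ be a variety defined over $k$. If some correspondence $\Gamma$ from $V$ to $S$ is injective on $\operatorname{Br}(S)$, then $S$ is defined over $k$.*

*Proof*: Fix a model of $V$ over $k$. The surface $S$ and the components of $\Gamma$ are defined over a finitely generated $k$-subalgebra $R$ of $\mathbb C$. After inverting a nonzero element of $R$, we obtain a smooth affine $k$-variety $U=\operatorname{Spec}R$, a smooth projective family $\mathcal S\to U$, and a cycle on $V\times\mathcal S$ whose components are flat over $U$. The inclusion $R\subset\mathbb C$ is a point $u\in U(\mathbb C)$, and the fibre at $u$ is $(S,\Gamma)$. Theorem 4.3 applies to the complexification of this family.

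Let $M$ be the Kuranishi space of $S$. The periods of the abelian covers define a holomorphic map on $M$. Its differential at the origin is the composition of the inclusion $H^1(S,T_S)\subset H^1(X,T_X)$ with the injective map above. So this period map is injective near the origin. Its composition with the classifying map $(U(\mathbb C),u)\to M$ is constant by Theorem 4.3. Hence $S_t\cong S$ for all $t$ near $u$.

Finally, $k$ is algebraically closed and dense in $\mathbb C$. Using étale coordinates defined over $k$, we see that $U(k)$ is dense in $U(\mathbb C)$ for the classical topology. Therefore $S\cong S_t$ for some $t\in U(k)$. ∎

## 5. Enriques surfaces and their motives

In this section a *Godeaux surface* is the quotient of a smooth quintic in $\mathbb P^3$ by a free action of $\mathbb Z/5$. A *Campedelli surface* is the quotient of a smooth intersection of four quadrics in $\mathbb P^6$ by a free action of an abelian group of order 8. Like Enriques surfaces, they have $p_g=q=0$.

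**Theorem 5.1.** *Let $V$ be a variety defined over $k$, and $S$ an Enriques surface. If there is a correspondence $\Gamma$ from $V$ to $S$ with $\Gamma^*b_S\ne0$, then $S$ is defined over $k$. In particular, for a given $V$ these surfaces fall into at most countably many isomorphism classes.*

*The same holds for Godeaux and Campedelli surfaces, if $\Gamma^*$ is injective on $\operatorname{Br}(S)$.*

*Proof*: The maximal abelian cover of $S$ is a K3 surface, or a smooth complete intersection with ample canonical bundle. It is simply connected and satisfies the infinitesimal Torelli theorem (see [F] for complete intersections). So Corollary 4.4 applies. Every $V$ is defined over a countable algebraically closed field, and there are only countably many varieties over such a field. ∎

Let $h(V)$ denote the contravariant Chow motive of $V$, with integer coefficients. A morphism $h(S)\to h(V)$ is the class of a correspondence from $V$ to $S$. For an Enriques surface we have a decomposition [G-O]
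$$h(S)=\mathbf 1\oplus\mathbb L^{\oplus10}\oplus\mathbb L^2\oplus t(S),$$
where $\mathbb L$ is the Lefschetz motive and $t(S)$ is a torsion motive, which carries $H^3(S,\mathbb Z)$.

**Corollary 5.2.** *Let $S$ be an Enriques, Godeaux or Campedelli surface. The following conditions are equivalent:*

*(i) $S$ is defined over $k$;*

*(ii) $h(S)$ is a direct summand of $h(V)$ for some variety $V$ defined over $k$.*

*For an Enriques surface one may replace $h(S)$ by $t(S)$ in (ii). In particular, there are at most countably many Enriques surfaces with a given torsion motive.*

*Proof*: Clearly (i) implies (ii). Either form of (ii) provides a morphism $h(S)\to h(V)$ which is injective on $H^3(S,\mathbb Z)$. We conclude by (2.4) and Theorem 5.1. ∎

**Corollary 5.3.** *Let $S$ be an Enriques or Godeaux surface, and $V$ a variety defined over $k$. If $[S\times\mathbb A^m]=[V\times\mathbb A^m]$ in the Grothendieck ring of complex varieties for some $m$, then $S$ is defined over $k$.*

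*Proof*: We have $H^3(S,\mathbb Z)=\mathbb Z/p$, with $p=2$ or $5$. For an integral Chow motive $M$, consider the pairing
$$\operatorname{Hom}(h(S),M)\times\operatorname{Hom}(M,h(S))\longrightarrow\operatorname{End}H^3(S,\mathbb Z)=\mathbb Z/p$$
given by composition. It depends on the first variable only through the finite group $\operatorname{Hom}(\mathbb Z/p,H^3(M,\mathbb Z))$, so it has finite rank $r(M)$ over $\mathbb Z/p$. The function $r$ is additive on direct sums, and $r(h(S))\neq0$.

By [G-S], the map $V\mapsto h(V)$ extends to a ring homomorphism from the Grothendieck ring of varieties to that of integral Chow motives. It sends $\mathbb A^1$ to the invertible element $\mathbb L$. Our hypothesis therefore gives $r(h(V))=r(h(S))\ne0$. So some morphism $h(S)\to h(V)$ is injective on $H^3(S,\mathbb Z)$, and we conclude as before. ∎

**Corollary 5.4.** *Let $V$ be a variety defined over $k$. Let $S$ be an Enriques surface and $p=2$, or a Godeaux surface and $p=5$. Assume that $\operatorname{Br}(V)[p]\ne0$, which holds for instance if $H^2(V,\mathcal O_V)\ne0$. If $S$ is not defined over $k$, then $H^4(V\times S,\mathbb Z)$ contains a class of order $p$ which is not algebraic.*

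*Proof*: Let $\delta$ be the Bockstein map from cohomology mod $p$ to integral cohomology, and $\bar\delta$ its reduction mod $p$. Choose $\alpha\in H^2(V,\mathbb Z/p)$ with nonzero image in $\operatorname{Br}(V)$, and a generator $a$ of $H^1(S,\mathbb Z/p)$. The class $\delta a$ generates the torsion subgroup of $H^2(S,\mathbb Z)$, so $\bar\delta a\ne0$. By Poincaré duality there is $\beta\in H^2(S,\mathbb Z/p)$ with $\bar\delta a\cdot\beta=1$.

Suppose that $\delta(\alpha\times a)$ is the class of a cycle $\Gamma$. Its reduction mod $p$ is
$$\bar\delta\alpha\times a+\alpha\times\bar\delta a.$$
The first term acts trivially on $H^2(S,\mathbb Z/p)$ for degree reasons, so $\Gamma^*\beta=\alpha$. Thus $\Gamma^*$ is nonzero on $\operatorname{Br}(S)=\mathbb Z/p$, hence injective. By Theorem 5.1, $S$ is defined over $k$. ∎

*Remark* 5.5. Consider the Enriques surfaces of Lieberman type, attached to two elliptic curves $E,F$ with points $P,Q$ of order 2. By [H-N], isogenies of odd degree which respect the marked points do not change $t(S)$. So the countable sets in Theorem 5.1 and Corollary 5.2 can be infinite.

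The same surfaces show that Theorem 5.1 fails if $b_S$ is replaced by the canonical class $K_S$. For every $F$ the surface contains $E/\langle P\rangle$ as a half-fibre of an elliptic fibration, and the restriction of $K_S$ to this fixed curve is nontrivial.

## 6. Artin–Mumford threefolds

**(6.1)** Let $W$ be a vector space of dimension 4, and $A\subset\operatorname{Sym}^2W^*$ a subspace of dimension 4, so that $\Pi=\mathbb P(A)$ is a web of quadrics in $\mathbb P(W)$. Let $G\subset\mathbb P^5$ be the Grassmannian of lines of $\mathbb P(W)$, and $\mathcal U$ its tautological subbundle of rank 2. Put
$$P=\{(\ell,q)\in G\times\Pi\mid \ell\subset q\}.$$
Let $Y\to\Pi$ be the double cover branched along the quartic surface of singular quadrics. The following properties hold for a general web (see [A-M], [B2], [C]); we consider any web for which they hold.

a) The singularities of $Y$ are ten ordinary double points, lying above the quadrics of rank 2. We denote by $Y^\circ$ the smooth locus, and by $\tilde Y$ the blow-up of the ten points.

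b) The locus where $A\otimes\mathcal O_G\to\operatorname{Sym}^2\mathcal U^*$ drops rank is, as a scheme, a smooth Enriques surface $S$. The projection $P\to G$ is the blow-up of $S$.

c) The projection $P\to\Pi$ factors through a map $\rho:P\to Y$, which is a smooth $\mathbb P^1$-fibration over $Y^\circ$. The fibre over a double point consists of two planes meeting in one point.

d) The group $H^3(\tilde Y,\mathbb Z)$ has nonzero torsion.

We call $\tilde Y$ an *Artin–Mumford threefold*. It is unirational by b) and c). Up to projective equivalence the webs depend on 9 parameters.

**Proposition 6.2.** *There is a correspondence $\Gamma$ from $\tilde Y$ to $S$ with $\Gamma^*b_S\ne0$.*

*Proof*: Homology and cohomology have integer coefficients in this proof. The exceptional divisors of $\tilde Y$ are smooth quadrics, which have $H^1=0$. So $H^3(\tilde Y)\to H^3(Y^\circ)$ is injective. By d) and the universal coefficient theorem, there is a nonzero torsion class $z\in H_2(Y^\circ)$.

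Put $P^\circ=\rho^{-1}(Y^\circ)$. Let $j:\mathcal E\hookrightarrow P$ be the exceptional divisor over $S$, and $\eta:\mathcal E\to S$ the projection. We follow $z$ through the maps
$$H_2(Y^\circ)\xrightarrow{\ \rho^!\ }H_4(P^\circ)\longrightarrow H_4(P)\xrightarrow{\ \eta_*j^!\ }H_2(S).\tag{6.a}$$

*The first map is injective.* By the Gysin sequence of the 2-sphere bundle $P^\circ\to Y^\circ$, its kernel is $e\cap H_5(Y^\circ)$, where $e\in H^3(Y^\circ)$ is the Euler class. This class is killed by 2. Since $H^1(Y)\subset H^1(\tilde Y)=0$, the group $H_5(Y^\circ)\cong H^1_c(Y^\circ)$ is generated by the links of the double points. Each link is homeomorphic to $S^2\times S^3$, whose cohomology is torsion free. Thus $e$ vanishes on the links, and $e\cap H_5(Y^\circ)=0$.

*The second map is injective.* By duality $H_5(P,P^\circ)$ is isomorphic to $H^3(P\smallsetminus P^\circ)$, which is zero by c).

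*The third map is injective on torsion.* The blow-up formula gives $H_4(P)\cong H_4(G)\oplus H_2(S)$, with $\eta_*j^!$ equal, up to sign, to the second projection. The group $H_4(G)$ is torsion free.

So the image of $z$ in $H_2(S)$ is a nonzero torsion class, and it generates $T(S)$. Let $\Gamma$ be the closure in $\tilde Y\times S$ of the image of $\mathcal E\cap P^\circ$ under the embedding $(\rho,\eta)$. The composition (6.a) is equal to
$$H_2(Y^\circ)\longrightarrow H_2(\tilde Y)\xrightarrow{\ \Gamma_*\ }H_2(S).$$
The image of $z$ in $H_2(\tilde Y)$ is torsion, so it lies in $T(\tilde Y)$. Therefore $\Gamma_*T(\tilde Y)=T(S)$, and we conclude by (2.a). ∎

**Lemma 6.3.** *If $S$ is defined over $k$, then $\Pi$ is projectively equivalent to a web defined over $k$.*

*Proof*: By b), the ideal of $S$ in $G$ has the Hilbert–Burch resolution
$$0\to\operatorname{Sym}^2\mathcal U\longrightarrow A^*\otimes\mathcal O_G\longrightarrow\mathcal I_S(3)\to0.\tag{6.b}$$
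By Bott's theorem, the bundles $\mathcal O_G(-1)$, $\mathcal O_G(-2)$, $\operatorname{Sym}^2\mathcal U$ and $(\operatorname{Sym}^2\mathcal U)(-2)$ have no cohomology, and $(\operatorname{Sym}^2\mathcal U)(-1)$ has cohomology only in degree 2. It follows that
$$H^0(\mathcal I_S(1))=H^1(\mathcal I_S(1))=H^0(\mathcal I_S(2))=0,\qquad H^0(\mathcal I_S(3))=A^*.$$
Thus $S$ is embedded in $\mathbb P^5$ by a complete linear system, and $G$ is the only quadric which contains it.

Choose a model of $S$ over $k$. Since $S$ is regular and $k$ is algebraically closed, every line bundle on $S$ comes from this model. So the pair $S\subset G$ has a model over $k$. The bundle $\mathcal U$ is one of the two spinor bundles of the quadric $G$, so it descends to this model, and so does $W^*=H^0(G,\mathcal U^*)$.

The kernel of the evaluation map $H^0(\mathcal I_S(3))\otimes\mathcal O_G\to\mathcal I_S(3)$ is defined over $k$. By (6.b) it is isomorphic to $\operatorname{Sym}^2\mathcal U$. This bundle is simple, so the isomorphism is unique up to a scalar, and it can be chosen over $k$. Dualizing the first map of (6.b) and taking global sections, we find that the subspace $A\subset\operatorname{Sym}^2W^*$ is defined over $k$. ∎

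**Theorem 6.4.** *Let $\tilde Y$ be the Artin–Mumford threefold of a web $\Pi$, and $V$ a variety defined over $k$. Assume that $V$ is stably birational to $\tilde Y$, or that there is a dominant rational map $V\dashrightarrow\tilde Y$ of finite odd degree. Then $\Pi$ is projectively equivalent to a web defined over $k$.*

*In particular, every stable birational class contains at most countably many Artin–Mumford threefolds. For a very general $\Pi$, the class of $\tilde Y$ contains no variety defined over a field of transcendence degree less than $9$.*

*Proof*: In the first case we replace $V$ by $V\times\mathbb P^m$ for a suitable $m$; this is still defined over $k$. In both cases we then have a rational map $\varphi:V\dashrightarrow\tilde Y$ such that $\varphi^*$ is injective on $\operatorname{Br}(\tilde Y)[2]$. In the first case this is the stable birational invariance of the Brauer group, and in the second it follows from $\varphi_*\varphi^*=\deg\varphi$.

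Composing $\varphi$ with the correspondence of Proposition 6.2, we get a correspondence from $V$ to $S$ which pulls $b_S$ back to a nonzero class. By Theorem 5.1 the surface $S$ is defined over $k$, and by Lemma 6.3 so is $\Pi$, up to projective equivalence.

The countability follows by taking $k$ countable. The last assertion holds because a very general point of the 9-dimensional moduli space of webs is not defined over a field of transcendence degree less than 9. ∎
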